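\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Fano Orbifolds, Contact Structures, and Wolf Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{xpl}[thm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\bp{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\N{\mathcal{N}}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a projective variety with quotient singularities which
carries a complex contact form with values in an ample line bundle.
If the singular set of $Z$ is smooth, we prove that $Z$ is the quotient
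of an adjoint variety by a group of order at most three, and we list
the quotients that occur. Thus $Z$ is K\"ahler-Einstein, and is the
twistor space of a finite quotient of a Wolf space. This carries the
recent solution of the LeBrun-Salamon conjecture over to a class of
singular spaces. We also construct, in every odd dimension $\geq 3$,
simply connected Moishezon contact manifolds which are neither adjoint
varieties nor projectivized cotangent bundles.
\end{abstract}

\section{Introduction}

Which complex contact spaces are twistor spaces? The twistor space of a
positive quaternion-K\"ahler manifold is a Fano contact manifold with a
K\"ahler-Einstein metric \cite{sal}, and LeBrun \cite[Theorem A]{leb}
proved the converse. The standard examples are the {\em adjoint varieties}
$X_{\h}\subset\bp(\h)$, the projectivized minimal nilpotent orbits of the
simple complex Lie algebras. They are the twistor spaces of the symmetric
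spaces found by Wolf \cite{wolf}. The conjecture that there are no other
examples \cite{lsal,bea} has now been proved by OpenAI \cite{oai} and by
Hu, Liu and Wan \cite{hlw1,hlw2}; see also Fu's account \cite{fu}.

\begin{thm}[\cite{oai,hlw2}]\label{smooth}
Every Fano contact manifold is contact-isomorphic to an adjoint variety.
Every positive quaternion-K\"ahler manifold is, up to scale, a Wolf space.
\end{thm}

In particular, the Einstein hypothesis in LeBrun's theorem is superfluous.
Together with \cite{kpsw,dem,liu}, Theorem \ref{smooth} shows that a
compact K\"ahler contact manifold is either an adjoint variety or a
projectivized cotangent bundle. Two hypotheses remain in this statement:
the space is non-singular, and it is K\"ahler. We shall weaken the first
in the Fano case, and show that the second is indispensable.

\begin{defn}\label{fano}
A {\em Fano contact orbifold} is a normal projective variety $Z$ of
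dimension $2n+1\geq 3$ with quotient singularities, together with an ample
line bundle $L\to Z$ and an $L$-valued holomorphic $1$-form $\theta$ on
the regular set of $Z$ such that $\theta\wedge(d\theta)^n$ is nowhere zero.
\end{defn}

We stress that $L$ is a line bundle on the variety $Z$, so that the
isotropy groups act trivially on its fibers. These spaces are among the
singular contact varieties of \'Smiech \cite{smi}, who classified those of
dimension three. The passage from Einstein metrics to hyper-K\"ahler cones,
on which LeBrun's proof rests, has been extended to singular spaces by
Odaka \cite{oda}. Our main result assumes neither a metric nor a group action.

\begin{main}\label{orb}
Let $Z$ be a Fano contact orbifold whose singular set is smooth. Then $Z$ is
contact-isomorphic to $X_{\h}/\Gamma$, where $\Gamma\subset\mathrm{Aut}(\h)$
has order at most $3$. In particular, $Z$ admits a K\"ahler-Einstein metric,
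and is the twistor space of a quaternion-K\"ahler orbifold. The non-trivial
groups which occur are exactly those for which $(\h,\h^\Gamma)$ is in the
following list:
\[
\begin{array}{ll}
|\Gamma|=2: & (\fsp_{2a+2b},\,\fsp_{2a}\oplus\fsp_{2b}),\quad
 (\fso_{k+1},\fso_k)\ (k\geq 5),\\[2pt]
 & (\fsl_{2k},\fsp_{2k})\ (k\geq 2),\quad
 (\mathfrak{f}_4,\fso_9),\quad (\mathfrak{e}_6,\mathfrak{f}_4);\\[4pt]
|\Gamma|=3: & (\g_2,\fsl_3),\quad (\fso_8,\g_2).
\end{array}
\]
\end{main}

The singular set may be empty or disconnected, and no bound is imposed in
advance on its codimension or on the orders of the isotropy groups.
Theorem \ref{smooth} is used in the proof, where it identifies the components
of the singular set. The heart of the matter is then to extend their
symmetries to $Z$, which we do by linear interpolation along secant lines.
In Riemannian terms, the result reads as follows.

\begin{maincor}\label{qk}
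Let $M^{4n}$ be a compact quaternion-K\"ahler orbifold of positive scalar
curvature. Suppose that each isotropy group lies in
$Sp(n)\subset Sp(n)Sp(1)$ and acts freely on the unit sphere normal to its
fixed subspace. Then $M$ is, up to scale, the quotient of a Wolf space by a
group of order at most $3$.
\end{maincor}

The requirement that the isotropy lie in $Sp(n)$ cannot be omitted, as the
orbifolds of Galicki and Lawson \cite{gl} show.

We turn to the K\"ahler hypothesis. A compact contact threefold
bimeromorphic to a K\"ahler manifold is known to be a projectivized cotangent
bundle if it is not rationally connected \cite{fp}, and to be $\CP_3$ if
$b_2=1$ \cite{bp}. The natural extrapolation from these results is false.

\begin{main}\label{moi}
For every $n\geq 1$ there is a simply connected Moishezon contact manifold of
dimension $2n+1$ which is not homeomorphic to an adjoint variety, or to
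$\bp(T^*Y)$ for any compact complex manifold $Y$.
\end{main}

Theorem \ref{orb} falls short of what one would most like to know, namely that
$L$ is globally generated whenever $Z$ is as in Definition \ref{fano}, but with
arbitrary rational singularities. Such a statement would cover the normalized
projectivizations of all nilpotent orbit closures. We do not prove it, even for
orbifolds whose singular set is itself singular.

\bigskip
\noindent{\bf Notation.} We write $\bp(E)$ for the space of lines in $E$, and
identify a semisimple Lie algebra with its dual by the Killing form. A
{\em chart} is a local uniformizing chart of an orbifold, on which the
isotropy group acts linearly and without reflections. In real dimension $4$,
quaternion-K\"ahler means self-dual Einstein.

\section{Complex Contact Orbifolds}

Let $Z$ be a Fano contact orbifold, with singular set $\Sigma$. By Hartogs'
theorem, $\theta$ extends to an invariant contact form on every chart. It can
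be pulled back by any holomorphic map from a manifold to $Z$: one lifts the map
locally to a chart, after a branched cover, and descends the resulting
invariant form. Put
\[ R=\bigoplus_{j\geq 0}H^0(Z,L^j),\qquad \hat Z=\mathrm{Spec}\,R . \]
Then $\hat Z-0$ is the complement of the zero section in $L^*$. On it, $\theta$
becomes a $1$-form $\lambda$ of homogeneity $1$, and $\Upsilon=d\lambda$ is
symplectic. The Poisson bracket makes $H^0(Z,L)$ into the Lie algebra of contact
vector fields \cite[Proposition 2.1]{leb}. The closed cone over a subvariety
$S\subset Z$ will be denoted by $\hat S$.

\begin{prop}\label{local}
Suppose that $\Sigma$ is smooth. Then each component $S$ of $\Sigma$, with the
restriction of $\theta$, is an adjoint variety. At $y\in S$, the tangent space
of a chart is $T_yS\oplus N$, where $N$ is symplectic and the isotropy group
$\Gamma_y$ acts freely on $N-0$.
\end{prop}

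\begin{proof}
Stratify $\hat Z-0$ by isotropy type. The strata are symplectic, and the
Hamiltonian vector fields of local functions on $\hat Z$ are tangent to them and
span their tangent spaces. So $\hat\Sigma-0$ is a Poisson manifold, whose rank at
a point is the dimension of the stratum through that point. The Pfaffian of its
Poisson tensor can vanish only on strata of codimension at least $2$, and hence
vanishes nowhere. Each component of $\hat\Sigma-0$ is therefore a single stratum.
This gives the free action on $N-0$, and shows that $S$ is a Fano contact manifold.
Now apply Theorem \ref{smooth}. (If $\dim S=1$, then $TS=L$ and $S=X_{\fsl_2}$.)
\end{proof}

We write $\dim S=2m+1$ and $\dim N=2c$, so that $m+c=n$ and $c\geq 1$. For a
component called $S_i$, these numbers are called $m_i$ and $c_i$.

We shall need some standard consequences of the Bruhat decomposition of
$S=X_{\g}$. Here $H^0(S,L)=\g$, and $S\subset\bp(\g)$ is cut out by quadrics.
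Let $\rho$ be the highest root. Every pair of points of $S$ is conjugate to
$([e_\rho],[e_\beta])$ for some long root $\beta$, and we call
$\langle\beta,\rho^\vee\rangle\in\{2,1,0,-1,-2\}$ its {\em type}.
\begin{description}
\item{(i)} The pairs of type $2$ form the diagonal. Two distinct points have
type $1$ iff the line joining them lies in $S$. The lines of $S$ through a point
sweep out a set of dimension at most $m$.
\item{(ii)} The pairs of type $-2$ are those on which the Killing form is non-zero.
Such a pair is not joined by a chain of two lines in $S$. It lies on a conic,
an orbit of $SL_2$, on which $\theta$ is nowhere zero.
\item{(iii)} The closure of an orbit of type $-1$ is a component of the hypersurface
on which the Killing form vanishes, and contains all pairs of type $0$. Pairs of
type $0$ exist unless $\g=\fsl_2$, $\fsl_3$ or $\g_2$.
\end{description}
Recall also that the minimal nilpotent orbit is simply connected unless
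$\g=\fsp_{2a}$, $a\geq 1$, in which case it is $(\C^{2a}-0)/\pm1$.

\begin{xpl}\label{shared}
Let $(\h,\g)$ be one of the pairs listed in Theorem \ref{orb}. Set $\Gamma_0=\Gamma$,
except that for $(\fso_8,\g_2)$ we take the whole triality group $\mathfrak{S}_3$.
The projection $\h\to\g$ maps the closure of the minimal orbit of $\h$ finitely onto
the closure of a nilpotent orbit $O\subset\g$, and over $O$ it is a Galois covering
with group $\Gamma_0$. This is obvious for the first pair, and the others are among
the shared orbits of Brylinski and Kostant \cite{bk}. For these, $O$ is as follows:
\[
\begin{array}{c|cccccc}
\g&\fso_k&\fsp_{2k}&\fso_9&\mathfrak{f}_4&\fsl_3&\g_2\\ \hline
O&(3,1^{k-3})&(2^2,1^{2k-4})&(2^4,1)&\tilde A_1&(3)&G_2(a_1)
\end{array}
\]
If an element of $\Gamma$ fixes $[v]\in X_{\h}$, then it fixes $v$, since the
projection of $v$ to $\g$ is non-zero. Thus $L$ descends, and $X_{\h}/\Gamma$ is a
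Fano contact orbifold. Its singular set is smooth because $|\Gamma|$ is prime. As
$\Gamma$ preserves a compact real form of $\h$, it acts by isometries on the
associated Wolf space, and $X_{\h}/\Gamma$ is the twistor space of the quotient.
\end{xpl}

Finally, we recall the deformation theory of rational curves, assuming $\Sigma$ to
be smooth. If $\ell:\CP_1\to Z$ is not contained in $\Sigma$, a point of $\CP_1$ is
called {\em twisted} if $\ell$ does not lift to a chart near it. It then has a
non-trivial monodromy $g\in\Gamma_y$, defined up to conjugacy. Abramovich and Vistoli
\cite{av} compactify the spaces of such curves by {\em twisted stable maps}. These
may be reducible or lie in $\Sigma$, and are twisted only at marked points and nodes.
The eigenvalues of the monodromy at a marked point are constant in connected families.
For a fixed degree and number of marked points, the coarse moduli space is projective,
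and is finite over the space of ordinary stable maps to $Z$. Each of its components
has at least the virtual dimension \cite{agv}. The eigenvalues of $g\neq1$ on $N$
occur in inverse pairs and differ from $1$, so $g$ has age $c$. In genus $0$, with
$L$-degree $d$ and $r$ marked points, the bound is therefore
\begin{equation}\label{vdim}
\dim\ \geq\ (n+1)d+2n-2+r-\sum c_i ,
\end{equation}
where the sum runs over the twisted marked points, the $i$-th of which maps to $S_i$.

\section{Contact Structures and Secant Lines}

In this section $Z$ is a Fano contact orbifold with $\Sigma$ smooth and non-empty.

\begin{defn}
A {\em line} is a map $\ell:\CP_1\to Z$ of $L$-degree $1$. An {\em $r$-line} is a line,
not contained in $\Sigma$, with exactly $r$ twisted points. A $2$-line is called a
{\em secant}.
\end{defn}

Given a family of twisted stable maps of degree $1$, we freely pass to a finite normal
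cover of the base and contract the constant components. The result is a
$\CP_1$-bundle $U$ with an evaluation map $e:U\to Z$. The marked points become
sections, which may meet. We also use {\em parameterized lines}, meaning morphisms
$F:\C^2\to\hat Z$ of homogeneity $1$. These form an affine cone $\mathcal H$.

\begin{lem}\label{lines}
\begin{description}
\item{(a)} The map $F\mapsto(F(1,0),F(0,1))$ from $\mathcal H$ to
$\hat Z\times\hat Z$ is finite.
\item{(b)} On a family of lines over a manifold $B$, the form $e^*\theta$ is a section
of $\Omega^1_B\otimes e^*L$. For a family of parameterized lines,
$F(1,1)^*\lambda=F(1,0)^*\lambda+F(0,1)^*\lambda$.
\item{(c)} Suppose that the lines of a family are not contained in $\Sigma$, and that
they pass through a fixed point of $Z$ at an untwisted point. Then $e^*\theta=0$.
\end{description}
\end{lem}

\begin{proof}
(a) A non-zero $F$ amounts to a map $\CP_1\to Z$ of some degree $d\geq 0$ and a non-zero
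section of $\mathcal O(1-d)$. So $F$ cannot vanish at both $(1,0)$ and $(0,1)$. A
homogeneous map of cones which sends only the vertex to the vertex is finite.

(b) The restriction of $\theta$ to a line is a section of $\mathcal O(-1)$, and so
vanishes. The second assertion follows because sections of $\mathcal O(1)$ are linear.

(c) (Cf.\ \cite{keb}.) Near a general member, lift the family to a chart, with the fixed
point at $z=0$, and let $t$ be a coordinate on the base. At $z=0$ we have
$e_*\partial_t=0$. Hence both $\theta(e_*\partial_t)$ and its $z$-derivative
$d\theta(e_*\partial_z,e_*\partial_t)$ vanish there. A section of $\mathcal O(1)$ with
a double zero is zero.
\end{proof}

Let $f\in H^0(\Sigma,L)$. Suppose that $\ell$ is a line, and that $Q$ is an effective
divisor of degree $2$ contained in the scheme $\ell^{-1}(\Sigma)$. Then there is a unique
\[ f_Q\in H^0(\CP_1,\ell^*L) \]
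which agrees with $f$ on $Q$, and it varies holomorphically with $(\ell,Q)$. Note that if
two generically distinct sections $q,q'$ of a family over a reduced base are mapped into
$\Sigma$, then so is the reduced divisor $q+q'$. Thus $f_{q+q'}$ is defined even where the
two sections meet.

\begin{prop}\label{one}
A $1$-line meets $\Sigma$ only at its twisted point.
\end{prop}

\begin{proof}
Let $T$ be the space of $1$-lines whose twisted point $p$ maps to $S_1$, together with a
point $u\neq p$ which maps to $S_2$. Suppose that $T\neq\emptyset$. The condition on $u$
is given by $2c_2$ equations in a chart. By (\ref{vdim}), every component of $T$ thus has
dimension at least $3n+1-c_1-2c_2=m_1+2m_2+1$. If $\ell(u)$ is held fixed, then by Lemma
\ref{lines}(c) the vectors over $\ell(p)$ sweep out an isotropic cone in $\hat S_1$, of
dimension at most $m_1+1$. By Lemma \ref{lines}(a), the fibers of $T\to S_2$ therefore have
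dimension at most $m_1$. So every component of $T$ has dimension $m_1+2m_2+1$ and dominates
$S_2$.

Attach at $u$ a constant component with two marked points $q,q'$, of monodromies $g\neq1$ and
$g^{-1}$. By (\ref{vdim}), the resulting twisted stable map lies in an irreducible family $K$
of dimension at least $m_1+2m_2+2$. The nearby maps with reducible domain form a space finite
over $T$. Hence the general member of $K$ is a $3$-line, and $K$ contains a divisor,
dominating $S_2$, along which $q=q'$.

For $f\in H^0(\Sigma,L)$, consider $f_{p+q'}(q)-f(\ell(q))$. This is a section of the
pull-back of $L$ by $\ell(q):K\to S_2$, so it descends to the Stein factorization of that map.
It vanishes on our divisor, and hence identically. Now parameterize a general member of $K$
so that $(1,0)$, $(0,1)$ and $(1,1)$ lie over $q$, $q'$ and $p$. We have shown that
\[ F(1,1)=F(1,0)+F(0,1) \]
in $H^0(\Sigma,L)^*$, which is a sum of simple Lie algebras, one for each component of
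$\Sigma$. All three vectors lie in minimal orbits of summands. So $S_1=S_2$, and, as $S_1$ is
cut out by quadrics, the pair $(F(1,0),F(0,1))$ has type $1$ or $2$. By (i), such pairs of
vectors depend on at most $3m_1+3$ parameters. But the $F$ for which $(1,0)$ and $(0,1)$ lie
over $q$ and $q'$ depend on $\dim K+2\geq 3m_1+4$ parameters. This contradicts Lemma
\ref{lines}(a).
\end{proof}

The next proof uses the two-point tensor on a conic, and the cancellation of its pole at a
node. Both are taken from \cite{oai,hlw1}, where they serve to construct vector fields; the
study of such conics goes back to Wi\'sniewski, cf.\ \cite{fu}. Here they force a conic to
break at a twisted point.

\begin{prop}\label{exist}
$Z$ contains a secant.
\end{prop}

\begin{proof}
Take a pair $y,y'$ of type $-2$ in a component $S$ of $\Sigma$, and the conic $C\subset S$
joining them. The orbifold structure along the contractible set $C-y$ is that of a trivial
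action of the isotropy group. We may thus make $C$ into a twisted stable map with marked points
$q,q'$ over $y,y'$, and with non-trivial monodromy at $q'$. By (\ref{vdim}), its deformations
fixing $y$ and $y'$ depend on at least $2c$ parameters if $q$ is twisted, and on at least $c$
otherwise. So $C$ belongs to a non-constant family of stable maps through $y$ and $y'$,
parameterized by a smooth complete curve $B$. By bend-and-break, some member has reducible
domain. Since $y\neq y'$, any such member consists of two lines, joined either directly or
through one constant component which carries one marked point.

Let $\vartheta$ be the restriction of $\theta$ to the curves of the family. It is a section of
$\omega\otimes L$, where $\omega$ is the relative dualizing sheaf. This line bundle is trivial
on each fiber, and $\vartheta$ vanishes on the reducible fibers, since it vanishes on lines.
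On a smooth fiber, with affine coordinate $z$, the tensor
\[ \tau=(z(q)-z(q'))^2\,\partial_z|_q\otimes\partial_z|_{q'} \]
does not depend on the choice of $z$. Thus $\Phi=(\vartheta_q\otimes\vartheta_{q'})(\tau)$ is a
holomorphic function on the complement of a finite set in $B$, with values in the fixed line
$L_y\otimes L_{y'}$. It is non-zero at $C$, by (ii). By the maximum principle, there is a
reducible fiber at which $\Phi$ does not tend to $0$.

In this fiber $q$ and $q'$ are separated by a node, since otherwise $\tau$ would be bounded.
There is only one such node. If its equation in the family is $zw=\epsilon$, then
$\tau=O(|\epsilon|^{-1})$. In a local frame for $L$, the size of $\vartheta$ is comparable to
the integral of $\theta$ around the loop $|z|=|\epsilon|^{1/2}$, because a generator of $\omega$
has non-zero residue at the node. Suppose that the node is untwisted. The neck then lifts to a
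chart, where the Cauchy estimates show that this loop has length $O(|\epsilon|^{1/2})$. By
Stokes' theorem $\vartheta=O(|\epsilon|)$, so $\Phi=O(|\epsilon|)$, a contradiction.

The node is therefore twisted. By (ii), the two components meeting there cannot both map into
$\Sigma$. One of them is thus a line, not contained in $\Sigma$, whose only special points are
this node and one of $q,q'$. Its marked point maps to $\Sigma$, and so is twisted by Proposition
\ref{one}. This line is a secant.
\end{proof}

Fix an irreducible component $K$ of the space of twisted stable maps whose general member is a
secant, with twisted points $q_1,q_2$ mapping to $S_1,S_2$. These two components of $\Sigma$
may coincide. Let $\hat K\subset\mathcal H$ be the closure of the set of parameterizations of
these secants for which $(1,0)$ and $(0,1)$ lie over $q_1$ and $q_2$. Put
\[ k=n+1-c_1-c_2 . \]

\begin{prop}\label{cover}
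The lines of $K$ cover $Z$, and $\dim K=2n+k$. In particular, $k\geq0$.
\end{prop}

\begin{proof}
Let $A$ be the tangent space of $\hat K$ at a general point. Evaluation at $(1,0)$, $(0,1)$
and $(1,1)$ maps $A$ to $T\hat S_1\oplus T\hat S_2\oplus T\hat Z$. By Lemma \ref{lines}, $A$
injects into the sum of the first two terms, and is isotropic for
$\Upsilon\oplus\Upsilon\oplus(-\Upsilon)$. On the other hand, (\ref{vdim}) gives
\[ \dim A\geq 2n+k+2=(m_1+1)+(m_2+1)+(n+1). \]
So equality holds and $A$ is Lagrangian. If $v\in T\hat Z$ is $\Upsilon$-orthogonal to the
image of $A$, then $(0,0,v)\in A$, whence $v=0$. Thus $A\to T\hat Z$ is onto.
\end{proof}

We can now prove our central result.

\begin{thm}\label{extend}
The restriction map $H^0(Z,L)\to H^0(\Sigma,L)$ is an isomorphism.
\end{thm}

\begin{proof}
A section which vanishes on $\Sigma$ vanishes on every secant, and so is zero by Proposition
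\ref{cover}. Conversely, let $f\in H^0(\Sigma,L)$, and let $e:U\to Z$ be the family of lines
over $K$. Then $f_{q_1+q_2}$ is a section of $e^*L$. It descends to the Stein factorization of
$e$, which is a finite cover of the normal variety $Z$. Its trace, divided by the degree of
this cover, is a section of $L$ on $Z$. The value of this section at $y$ is a weighted average
of values of $f_{q_1+q_2}$ at points of $e^{-1}(y)$. It thus suffices to fix $y\in\Sigma$ and
show that all these values equal $f(y)$.

\medskip
{\em Step 1: the bad configurations.}
Consider all $(\ell,q_1,q_2,u)$ such that $(\ell,q_1,q_2)$ comes from a twisted stable map with
two twisted marked points in $S_1$ and $S_2$, the divisor $q_1+q_2$ lies in
$\ell^{-1}(\Sigma)$, and $\ell(u)=y$. They form a compact complex space, on which
\[ \varphi=f_{q_1+q_2}(u)-f(y)\in L_y \]
is holomorphic, and hence locally constant. So $T=\{\varphi\neq0\}$ is compact. Suppose that
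it is not empty.

On $T$, the line $\ell$ is not contained in $\Sigma$, and $u\neq q_1,q_2$, so $u$ is untwisted.
If $q_1\neq q_2$, then $\ell$ is a secant. If $q_1=q_2$, then $\ell$ is a $0$-line, by
Proposition \ref{one}. We would like to split $u$ into two twisted points. Since $T$ may have
excess dimension, the count used in Proposition \ref{one} does not suffice for this. We will
therefore first solve a relaxed problem.

\medskip
{\em Step 2: patched lines.}
Take linear coordinates $x_i$ in a chart at $y$ which diagonalize some $g\neq1$ in $\Gamma_y$,
with eigenvalues $e^{2\pi\sqrt{-1}\alpha_i}$, $0\leq\alpha_i<1$. Thus $\alpha_i=0$ exactly in
the directions tangent to $\Sigma$. On a line of $T$, use a coordinate $z$ with $u=0$ and
$q_1=\infty$; it is unique up to scale. A {\em patched line} consists of $b\in\C^{2n+1}$,
$\delta\in\C$, and a holomorphic map $\ell:\{r<|z|\leq\infty\}\to Z$, where $r>|\delta|$,
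with marked points $q_1=\infty$ and $q_2$, subject to the following conditions.
\begin{itemize}
\item Either $q_1\neq q_2$, and these are the twisted points of $\ell$; or $q_1=q_2$, and $\ell$
has no twisted points. In both cases $\ell(q_j)\in S_j$. In the second case we also record a
non-trivial element $g'$ of the isotropy group at $\ell(q_1)$, relative to a local lift of $\ell$.
\item On $r<|z|<2r$, a lift of $\ell$ to the chart at $y$ is given, of the form
\begin{equation}\label{patch}
x_i=b_i+z\,(1-\delta/z)^{\alpha_i}\,w_i(z),
\end{equation}
where $w$ is holomorphic on the whole disk $|z|<2r$.
\end{itemize}
We identify patched lines related by rescaling $z$ or by analytic continuation in $r$. Those
with $b=\delta=0$ and $\varphi\neq0$ are just the points of $T$, with a finite choice of extra
data. Call this set $\N_0$.

We claim that the patched lines near $\N_0$ form a complex space $\N$, all of whose components
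have dimension at least $2n+k+2$. Given a point of $\N_0$, cover $\CP_1$ by small disks, each of
which is mapped into a chart, so that each marked point lies in just one disk. On a disk without
marked points, take the coordinates $x_i$ of a lift as the unknown functions. On the disk about
$u$, take the $w_i$ of (\ref{patch}). Near $q_1$ and $q_2$, in a local coordinate $\zeta$, take
the tangential coordinates together with the functions $w_i$ defined in the normal directions by
\begin{equation}\label{ends}
x_i=(\zeta-q_j)^{\gamma_i}w_i
\qquad\mbox{or}\qquad
x_i=(\zeta-q_1)^{\gamma_i}(\zeta-q_2)^{1-\gamma_i}w_i .
\end{equation}
The first formula is used if $q_1\neq q_2$ at the given point, and the second if $q_1=q_2$. The
$\gamma_i\in(0,1)$ are the exponents of the monodromy, or of $g'$, respectively.

On overlaps, these unknowns are related by biholomorphisms which depend holomorphically on $z$
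and on the $2n+3$ parameters $(b,\delta,q_2)$. We thus obtain a family of holomorphic submersions
over $\CP_1$, with fibers of dimension $2n+1$, whose sections near the given one are the nearby
patched lines. The vertical tangent bundle $V$ along the given section has degree
\[ (n+1)-c_1-c_2-(2n+1). \]
Indeed, $\det TZ=L^{n+1}$, the substitutions (\ref{ends}) lower the degree by $c_1+c_2$, and
(\ref{patch}) lowers it by $2n+1$. Hence $\chi(V)=k$. By the deformation theory of compact
submanifolds \cite{nam}, the space of sections is locally cut out by $h^1(V)$ equations in the
product of $H^0(V)$ with the parameter space. Dividing by the rescalings of $z$, which act freely,
we get dimension at least $k+(2n+3)-1$.

These local spaces fit together, since the definition of a patched line does not involve the
covering. The result is Hausdorff, as a patched line is determined by $b$, $\delta$, $q_2$, the
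germ of $w$ at $0$, and $g'$, while different choices of $g'$ have disjoint neighborhoods. This
proves the claim. Moreover, $\N_0$ is compact in $\N$. For if a sequence converges in $T$, we may
assume that its extra data converge. The functions $w_i$ of (\ref{patch}) and (\ref{ends}) then
converge on the boundaries of their disks, and hence inside.

No component of $\N$ lies in $\{\delta=0\}$. Indeed, a patched line with $\delta=0$ is a genuine
line with an extra marked point $u$. Those with $q_1\neq q_2$ depend on at most $2n+k+1$
parameters, since Proposition \ref{cover} applies to every family of secants. By Lemma
\ref{lines}(a,c), the $0$-lines through a fixed point depend on at most $n-1$ parameters. So those
with $q_1=q_2$ depend on at most $(2m_1+1)+(n-1)+1=2n+k$ parameters.

\medskip
{\em Step 3: solving $b=0$.}
With $w$ as in (\ref{patch}), the vectors $a_j=\delta^{j+1}w^{(j)}(0)$ are unchanged by rescaling
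$z$, and so are holomorphic on $\N$. Since $\N_0$ is compact and lines are not constant, there is
a $J$ such that $w(0),\ldots,w^{(J)}(0)$ have no common zero near $\N_0$. Thus, near $\N_0$, the
zero set of
\[ \Psi=(b,a_0,\ldots,a_J) \]
is exactly $\N_0$. As this set is compact, we may shrink $\N$ so that $\Psi$ becomes a proper map
to a ball. A fiber of $\Psi$ which meets $\{\delta\neq0\}$ lies in that set. All the $a_j$ are
constant on its connected components, which are compact. Since we may normalize $\delta=1$ there,
the $a_j$ determine $w$, and hence the patched line up to finitely many choices. So such fibers
are finite.

By Remmert's theorem, the image of a component of $\N$ which meets $\N_0$ is therefore an
irreducible analytic set through $0$ of dimension at least $2n+k+2>2n+1$. It meets $\{b=0\}$ in a
set of positive dimension at $0$. Consequently there are patched lines with $b=0$ and
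$\delta\neq0$ which converge to a point of $\N_0$. For these, (\ref{patch}) reads
\[ x_i=z^{1-\alpha_i}(z-\delta)^{\alpha_i}w_i(z). \]
This is single-valued modulo $g$, and so extends $\ell$ to a genuine line in $Z$, with $\ell(0)=y$
and $\ell(\delta)\in\Sigma$.

\medskip
{\em Step 4: the contradiction.}
Consider the projective variety of all marked lines $(\ell,q_1,q_2,u,u')$ with
$q_1+q_2\subset\ell^{-1}(\Sigma)$, $\ell(u)=y$ and $\ell(u')\in\Sigma$. By Step 3, it contains a
complete irreducible curve on which $u\neq u'$ generically, and which passes through a point $t_0$
where $u=u'$ and $\varphi\neq0$. Over the normalization of this curve we get a ruled surface with
four sections. The sections $q_1$ and $u'$ are distinct, as they differ over $t_0$. The functions
\[ \varphi=f_{q_1+q_2}(u)-f(y),\qquad \varphi'=f_{q_1+u'}(u)-f(y) \]
are constant, and evaluation at $t_0$ gives $\varphi\neq0$ and $\varphi'=0$. If $q_2$ met $u$, we
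would have $\varphi=0$. If $q_2$ met $u'$, we would have $\varphi=\varphi'$. So $q_2$ is disjoint
from both $u$ and $u'$. These two sections are therefore numerically equivalent, and
$u\cdot u=u\cdot u'>0$. But $e^*L$ is nef and not numerically trivial, while $e^*L\cdot u=0$.
This contradicts the Hodge index theorem.
\end{proof}

\section{Nilpotent Orbits and Einstein Metrics}

We keep the hypotheses and notation of the last section. By Theorem \ref{extend}, $\g=H^0(Z,L)$
is the direct sum of the simple Lie algebras of the components of $\Sigma$. The Poisson bracket
defines an action of the corresponding simply connected group $G$ on $\hat Z$, with the
tautological moment map $\mu:\hat Z\to\g$. We identify each cone $\hat S$ with its image under
$\mu$. Notice that $\mu\circ F$ is linear for every parameterized line $F$.

Since $G$ is connected, it preserves $\hat K$. There are thus equivariant maps
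\[ \hat S_1\times\hat S_2\ \supset\ P\ \longleftarrow\ \hat K\ \longrightarrow\ \hat Z , \]
the first finite and onto, and the second dominant. Here $P$ is closed and irreducible, and is
invariant under $G$ and under separate rescalings of the two factors.

\begin{prop}\label{opp}
If $S_1=S_2=S$, then $P\neq\hat S\times\hat S$.
\end{prop}

\begin{proof}
Otherwise some line joins $y=[e_\rho]$ to $y'=[e_{-\rho}]$. Let $C$ be the conic of (ii). The root
subgroup of $\rho$ fixes $y$ and acts simply transitively on $C-y$. Applying it to our line and
completing the family, we obtain a $\CP_1$-bundle of lines over $C$ with two sections. One is
mapped to $y$, and the other isomorphically to $C$. The section $e^*\theta$ of
$\Omega^1_C\otimes e^*L$ vanishes on the first and is nowhere zero on the second. So the sections
are disjoint, and the fiber over $y\in C$ yields a parameterized line $F_0$ with
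$F_0(1,0)=F_0(0,1)=e_\rho$ which is not injective as a map $\CP_1\to Z$.

Let $\C^\times$ act by $t^{-2}\rho^\vee(t)$. This fixes $e_\rho$, and hence fixes $F_0$, by Lemma
\ref{lines}(a). As $t\to\infty$, the action retracts $\hat S$ onto $\C e_\rho$. By finiteness, it
retracts $\hat K$ onto a set of dimension at most $2$. Since $R$ embeds in $\C[\hat K]$, its weights
all have one sign. The fixed set in $\hat Z$ is thus $\mathrm{Spec}\,R^{\C^\times}$, which is normal,
irreducible and of dimension at most $2$. So it is the cone over a smooth curve. The line $F_0$ maps
birationally onto this curve, and is therefore injective, a contradiction.
\end{proof}

\begin{prop}\label{orbit}
We have $R=\C[\tilde O]$, where $\tilde O$ is a finite covering of a nilpotent orbit $O\subset\g$.
If $S_1\neq S_2$, then $O=(\hat S_1-0)\times(\hat S_2-0)$. If $S_1=S_2$, then $\g$ is simple, $P$ is
the closure of the orbit of a pair $(e_\rho,e_\beta)$ of type $0$ or $-1$, and $O$ is the orbit of
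$e_\rho+e_\beta$.
\end{prop}

\begin{proof}
If $S_1\neq S_2$, then $P=\hat S_1\times\hat S_2$ by invariance. If $S_1=S_2$, then $P$ lies over the
closure of a single orbit of pairs. Its type is not $-2$, by Proposition \ref{opp}, and is not $1$ or
$2$, since $\dim P=n+2m+3>3m+3$. So $\rho$ and $\beta$ are independent, and the maximal torus
rescales $e_\rho$ and $e_\beta$ separately. In both cases $G$ has a dense orbit in $P$, hence in
$\hat K$, and hence a dense orbit $\tilde O\subset\hat Z$. A simple factor which acts trivially on
$P$ would act trivially on $\hat Z$, so there is none.

The moment map makes the homogeneous symplectic variety $\tilde O$ a finite covering of the stated
orbit $O$, which is a cone and so is nilpotent. The boundary of $O$ has codimension at least $2$, so
$\C[\tilde O]$ is integral over $\C[\bar O]$. The normal ring $R$ lies between these two rings and
has the same fraction field as the larger. Therefore $R=\C[\tilde O]$.
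\end{proof}

\begin{prop}\label{list}
If $S_1=S_2$, then $O$ is, up to an automorphism of $\g$, one of the orbits in the table of Example
\ref{shared}.
\end{prop}

\begin{proof}
Let $\mathcal S=e_\rho+\ker(\mathrm{ad}\,e_{-\rho})$ be the Slodowy slice. It is transverse to the
orbit of $e_\rho$. Its inverse image in a chart of $\hat Z$ at $e_\rho\in\hat S_1$ is therefore a
manifold with tangent space $N$, and maps finitely to $\mathcal S$. On this manifold act the
centralizer $\g'$ of $\fsl_2(\rho)$ and a finite cover of the maximal torus, the latter by
$\rho(t)^{-1}t$. We linearize these actions, identify the manifold with $N$, and denote the weights
of $N$ by $-\nu$. They have two properties.
\begin{description}
\item{(1)} If $\nu$ occurs, then so does $\rho-\nu$, because $\Upsilon$ has homogeneity $1$.
\item{(2)} Each $\nu$ is a positive multiple of $\rho-\beta'$, where $\beta'$ is zero or a root and
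$\langle\beta',\rho^\vee\rangle\leq0$. This is because a weight line of $N$ is not mapped to a point
of $\mathcal S$.
\end{description}
It follows that $0<\langle\nu,\rho^\vee\rangle<2$.

Let $(e_\rho,e_\beta)\in P$ be any pair of long root vectors of type $0$ or $-1$. A point $F\in\hat K$
over it satisfies $\mu(F(1,z))=e_\rho+ze_\beta\in\mathcal S$. So this line is not contained in
$\Sigma$, and is a secant of our family. By Lemma \ref{lines}(a), it is equivariant for the torus.
Its lift to $N$ is therefore a non-zero sum of terms $z^av$, where $v$ has $\nu=a(\rho-\beta)$, and
$e^{2\pi\sqrt{-1}a}$ is an eigenvalue of the monodromy $g$ at $q_1$.

Suppose that the type is $0$. Then $\fsl_2(\beta)\subset\g'$, so $\langle\nu,\beta^\vee\rangle=-2a$ is
an integer. As $0<2a<2$, we get $a=1/2$. Since the isotropy group acts freely on $N-0$, it follows
that $g=-1$ on $N$. Moreover, half of the long root $\beta$ is an integral weight for the simple
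factor of $\g'$ containing $e_\beta$. This factor is therefore some $\fsp_{2j}$, $j\geq1$. The
extended Dynkin diagrams leave only the following possibilities for this factor: $\fsl_2$ in $\fso_k$
(including $\fsl_4=\fso_6$, and up to triality when $k=8$), $\fsp_{2k-2}$ in $\fsp_{2k}$, $\fso_5$ in
$\fso_9$, and $\fsp_6$ in $\mathfrak f_4$. If the general pair in $P$ has type $0$, we obtain the
first four orbits of the table.

Suppose instead that the general pair has type $-1$. If $\g=\fsl_3$ or $\g_2$, we obtain the last two
orbits. Otherwise $P$ also contains a pair of type $0$, by (iii), and so $g=-1$ on $N$ throughout the
family. For a pair of type $-1$ we then have $a\in\frac12+\mathbb Z$ and $0<3a<2$, whence $a=1/2$. By
(1), the weight $(\rho+\beta)/2$ occurs. By (2), there is an $s\geq2$ for which
$\beta'=\rho-s(\rho+\beta)$ is zero or a root. But $|\beta'|^2=(1-s+s^2)|\rho|^2\geq3|\rho|^2$, which
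is impossible.
\end{proof}

\setcounter{main}{0}
\begin{main}
A Fano contact orbifold with smooth singular set is either an adjoint variety or one of the quotients
$X_{\h}/\Gamma$ listed in the introduction. All of these occur, and all are K\"ahler-Einstein twistor
spaces.
\end{main}

\begin{proof}
The last sentence follows from Example \ref{shared} and \cite{wolf,sal}. By Theorem \ref{smooth}, we
may assume that $\Sigma\neq\emptyset$. Let $O'$ be the universal cover of the orbit $O$ of Proposition
\ref{orbit}. Then $\hat Z$ is the quotient of $\mathrm{Spec}\,\C[O']$ by a subgroup of the finite group
$\pi_1(O)$, which acts freely in codimension $1$. Both $\Upsilon$ and the Euler vector field are pulled
back from $O$, so this description also determines the contact structure.

Suppose that $S_1=S_2$. By Proposition \ref{list} and Example \ref{shared}, $\mathrm{Spec}\,\C[O']$ is
the closure of the minimal orbit of $\h$, as that orbit is simply connected. Hence $Z=X_{\h}/\Gamma$ for
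some non-trivial $\Gamma\subset\Gamma_0$. Only $\Gamma_0=\mathfrak S_3$ calls for comment. A subgroup of
order $2$ gives the pair $(\fso_8,\fso_7)$. The whole group is excluded by Proposition \ref{local}, since
it fixes $X_{\g_2}$, while a transposition fixes the larger variety $X_{\fso_7}$.

Suppose that $S_1\neq S_2$. The vertex of a simply connected minimal orbit closure is a singular point
with trivial local fundamental group, and so is not a quotient singularity. But $\mathrm{Spec}\,\C[O']$
has only quotient singularities away from its vertex. So both factors are symplectic algebras, and
$\hat Z$ is the quotient of $\C^{2a}\times\C^{2b}$ by a subgroup of $\{\pm1\}^2$. This subgroup contains
$(-1,-1)$, because scalar multiplication on $O$ lifts to $\hat Z$. Since $Z$ is singular, it is the whole
group. This is the first pair of the list.
\end{proof}

\begin{maincor}
A compact positive quaternion-K\"ahler orbifold $M$, whose isotropy groups lie in $Sp(n)$ and act freely
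on their normal spheres, is a quotient of a Wolf space by a group of order at most $3$.
\end{maincor}

\begin{proof}
The twistor construction \cite{sal} is local, and yields a compact contact orbifold $Z$ on which $L$ is
positive. The isotropy groups act trivially on the twistor fibers, and hence on the vertical tangent
bundle $L$. So $L$ descends to the underlying space, where it is ample by Baily's embedding theorem
\cite{bai}. The singular set of $Z$ is the inverse image of that of $M$, and is smooth. Thus
$Z=X_{\h}/\Gamma$. The twistor fibers are simply connected, so $X_{\h}$ is the twistor space of a
$\Gamma$-covering of $M$. This covering has trivial isotropy, because $X_{\h}$ does. It is therefore a
Wolf space by Theorem \ref{smooth} (or by \cite{hit}, if $n=1$).
\end{proof}

\section{Contact Structures without K\"ahler Metrics}

The flag manifold
\[ X=\{(p,H)\in\CP_{n+1}\times\CP_{n+1}^*\ :\ p\in H\} \]
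is a projectivized cotangent bundle in two ways, and the two give the same contact structure, with
$L=\mathcal O(1,1)$. In the spirit of Hironaka's non-projective threefolds, we modify it using one
description in one place and the other in another.

\begin{main}
For every $n\geq1$ there is a simply connected Moishezon contact manifold of dimension $2n+1$ which is
homeomorphic neither to an adjoint variety nor to any $\bp(T^*Y)$.
\end{main}

\begin{proof}
Choose balls $B_1\subset\CP_{n+1}$ and $B_2\subset\CP_{n+1}^*$ such that no point of $\bar B_1$ lies on a
hyperplane belonging to $\bar B_2$. Their inverse images $\bp(T^*B_j)\subset X$ have disjoint closures.
Let $\tilde B_j$ be the blow-up of $B_j$ at its center. The contact manifolds $\bp(T^*\tilde B_j)$ and
$\bp(T^*B_j)$ are proper over $B_j$, and are canonically isomorphic over the complement of the center.
Replacing the second by the first, for $j=1,2$, therefore produces a compact contact manifold $Z$. It is
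bimeromorphic to $X$, and so is Moishezon and simply connected.

Let $D_j$ be the inverse image in $Z$ of the exceptional divisor of $\tilde B_j$. Over $B_1$ the bundle
$\mathcal O(1,0)$ is trivial and $\mathcal O(0,1)\cong L$, while over $B_2$ the roles are exchanged. These
bundles thus extend to line bundles $H_1,H_2$ on $Z$, such that on $D_j$ the bundle $H_j$ is trivial and
the other is $L$. We have $D_1\cap D_2=\emptyset$ and $D_j^{n+1}L^n=(-1)^n$. Also $D_j^{n+2}=0$, since
$D_j$ is pulled back from an $(n+1)$-fold. Now consider the form
\[ Q=(x_1H_1+x_2H_2+s_1D_1+s_2D_2)^{2n+1}. \]
Its part of highest degree in $(s_1,s_2)$ is
\[ (-1)^n\binom{2n+1}{n}\left(x_2^ns_1^{n+1}+x_1^ns_2^{n+1}\right). \]
This is divisible neither by a linear form in $(s_1,s_2)$ nor by a linear form in $(x_1,x_2)$. Hence $Q$
has no linear factor.

For $\bp(T^*Y)$, on the other hand, the top self-intersection form vanishes on the hyperplane
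$H^2(Y,\C)$ of the second cohomology. For an adjoint variety, $b_2\leq2$, so that this form is a product
of linear factors. If $Z$ were homeomorphic to a manifold of either kind, $Q$ would thus have a linear
factor.
\end{proof}

These manifolds admit no K\"ahler metric, by the classification quoted in the introduction. When $n=1$,
they show that the additional hypotheses in the theorems of \cite{fp} and \cite{bp} cannot be removed.

\begin{thebibliography}{99}
\bibitem{agv} D. Abramovich, T. Graber and A. Vistoli, Gromov-Witten theory of Deligne-Mumford stacks,
{\em Amer. J. Math.} {\bf 130} (2008) 1337--1398.
\bibitem{av} D. Abramovich and A. Vistoli, Compactifying the space of stable maps,
{\em J. Amer. Math. Soc.} {\bf 15} (2002) 27--75.
\bibitem{bai} W. Baily, On the imbedding of V-manifolds in projective space,
{\em Amer. J. Math.} {\bf 79} (1957) 403--430.
\bibitem{bea} A. Beauville, Fano contact manifolds and nilpotent orbits,
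{\em Comment. Math. Helv.} {\bf 73} (1998) 566--583.
\bibitem{bk} R. Brylinski and B. Kostant, Nilpotent orbits, normality, and Hamiltonian group actions,
{\em J. Amer. Math. Soc.} {\bf 7} (1994) 269--298.
\bibitem{bp} J. Buczy\'nski and T. Peternell, Contact Moishezon threefolds with second Betti number one,
arXiv:1201.3705.
\bibitem{dem} J.-P. Demailly, On the Frobenius integrability of certain holomorphic $p$-forms, in
{\em Complex Geometry (G\"ottingen, 2000)}, Springer, 2002, 93--98.
\bibitem{fp} K. Frantzen and T. Peternell, On the bimeromorphic geometry of compact complex contact
threefolds, arXiv:0910.4483.
\bibitem{fu} B. Fu, The classification of Fano contact manifolds revisited, arXiv:2611.01423.
\bibitem{gl} K. Galicki and H. B. Lawson, Quaternionic reduction and quaternionic orbifolds,
{\em Math. Ann.} {\bf 282} (1988) 1--21.
\bibitem{hit} N. Hitchin, K\"ahlerian twistor spaces,
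{\em Proc. London Math. Soc.} {\bf 43} (1981) 133--150.
\bibitem{hlw1} Z. Hu, K. Liu and X. Wan, Transverse rational curves and the LeBrun-Salamon conjecture,
arXiv:2610.10410.
\bibitem{hlw2} Z. Hu, K. Liu and X. Wan, Transverse rational curves and the homogeneity of contact Fano
manifolds, arXiv:2610.38736.
\bibitem{keb} S. Kebekus, Lines on contact manifolds,
{\em J. Reine Angew. Math.} {\bf 539} (2001) 167--177.
\bibitem{kpsw} S. Kebekus, T. Peternell, A. Sommese and J. Wi\'sniewski, Projective contact manifolds,
{\em Invent. Math.} {\bf 142} (2000) 1--15.
\bibitem{leb} C. LeBrun, Fano manifolds, contact structures, and quaternionic geometry,
{\em Internat. J. Math.} {\bf 6} (1995) 419--437.
\bibitem{lsal} C. LeBrun and S. Salamon, Strong rigidity of positive quaternion-K\"ahler manifolds,
{\em Invent. Math.} {\bf 118} (1994) 109--132.
\bibitem{liu} J. Liu, Compact K\"ahler contact manifolds, arXiv:2604.26425.
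\bibitem{nam} M. Namba, On maximal families of compact complex submanifolds of complex fiber spaces,
{\em T\^ohoku Math. J.} {\bf 25} (1973) 237--262.
\bibitem{oda} Y. Odaka, Symplectic singularity as hyperK\"ahler cone, arXiv:2610.35510.
\bibitem{oai} OpenAI, Contact Fano manifolds and the LeBrun-Salamon conjecture, preprint,
September 2026, github.com/openai/math.
\bibitem{sal} S. Salamon, Quaternionic K\"ahler manifolds,
{\em Invent. Math.} {\bf 67} (1982) 143--171.
\bibitem{smi} R. \'Smiech, Singular contact varieties, {\em Manuscripta Math.} (2024).
\bibitem{wolf} J. A. Wolf, Complex homogeneous contact manifolds and quaternionic symmetric spaces,
{\em J. Math. Mech.} {\bf 14} (1965) 1033--1047.
\end{thebibliography}

\end{document}
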